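\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\begin{document}

\title[OPTIMAL ESTIMATES FOR SYSTEMS OF QUADRATIC OPERATORS]{NECESSARY AND SUFFICIENT CONDITIONS FOR SUBELLIPTIC AND WEIGHTED ESTIMATES FOR SYSTEMS OF QUADRATIC OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the global estimates satisfied by an overdetermined system of quadratic operators whose Weyl symbols have non-negative real parts. Pravda-Starov gave a sufficient condition for the subellipticity of such a system. We obtain the necessary and sufficient condition and the optimal loss of derivatives, and we confirm his conjecture on the H\"ormander--Kohn condition. This is a special case of a theorem which needs no non-degeneracy assumption: an estimate with an arbitrary temperate weight holds if and only if the Hamilton vector fields of the system satisfy a Hardy inequality on the phase space. We also find all the differential operators with polynomial coefficients that the system dominates. An example with optimal exponent $6/13$ shows that the answer changes once the sign condition is dropped.
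\end{abstract}

\maketitle

\section{Introduction}

\subsection{Known facts about systems of quadratic operators}
A quadratic operator is the Weyl quantization $q^w(x,D_x)$ of a complex quadratic form $q$ in the variable $X=(x,\xi)\in\rr^{2n}$. We write
$$H_ab=\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b.$$
The Hamilton map of $q$ is the matrix $F$ such that $H_q=2FX\cdot\partial_X$. Let $q_1,\dots,q_N$ be quadratic forms, not all zero, with Hamilton maps $F_j$, such that
\begin{equation}\label{sign}
\re q_j\geq0,\qquad 1\leq j\leq N.
\end{equation}
We denote $L^2$ norms by $\|\cdot\|$. The joint domain of the system and its norm are
$$\D=\{u\in L^2(\rr^n):q_j^wu\in L^2(\rr^n)\text{ for all }j\},\qquad \|u\|_\D=\|u\|+\sum_{j=1}^N\|q_j^wu\|.$$
The system is subelliptic with exponent $s>0$, or with a loss of $1-s/2$ derivatives, when
\begin{equation}\label{sub}
\|(\langle X\rangle^s)^wu\|\lesssim\|u\|_\D,\qquad u\in\D,
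\end{equation}
where $\langle X\rangle=(1+|X|^2)^{1/2}$. Consider the non-negative quadratic forms
$$a_k(X)=\sum_{1\leq j,l_1,\dots,l_k\leq N}\re q_j(\im F_{l_1}\cdots\im F_{l_k}X),\qquad k\geq0.$$
Pravda-Starov \cite[Theorem~1.2.1]{PS2} proved \eqref{sub} with $s=2/(2k_0+1)$ when the matrices $\re F_j\im F_{l_1}\cdots\im F_{l_k}$, $k\leq k_0$, have no common real null vector. This hypothesis is equivalent to
\begin{equation}\label{ps}
a_0+\dots+a_{k_0}\ \text{ is positive definite.}
\end{equation}
For $N=1$, it says that the singular space of Hitrik and Pravda-Starov \cite{HP} is zero, and the estimate goes back to \cite{PS1}. Still for $N=1$, anisotropic estimates were later found by Hitrik, Pravda-Starov and Viola \cite{HPV}. Alphonse and Bernier \cite{AB} sharpened them and allowed any singular space.

The theorem of \cite{PS2} does not say which systems are subelliptic, nor what the best exponent is. It is also conjectured in \cite[Section~1.4]{PS2} that \eqref{ps} implies the H\"ormander--Kohn condition with at most $2k_0$ commutators. We settle these points, and then describe all the weights and all the polynomial operators controlled by $\|u\|_\D$.

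\subsection{Statement of the main results}
Let $p_1,\dots,p_{2N}$ be the real and imaginary parts of the $q_j$. For a sequence $I=(i_1,\dots,i_k)$, of length $|I|=k\geq1$, put
$$p_I=H_{p_{i_1}}\cdots H_{p_{i_{k-1}}}p_{i_k}.$$
These are real quadratic forms. Let $\nu=(n+1)(2n+1)$ be the dimension of the space of polynomials of degree at most two. The $p_I$ with $|I|\leq\nu$ span the Lie algebra $\mathfrak g$ generated by the $p_j$. We set
$$M(X)=\max\Big(1,\ \max_{|I|\leq\nu}|p_I(X)|^{1/|I|}\Big).$$
The \emph{type} $r$ of the system is the least integer such that the $p_I$ with $|I|\leq r$ have no common zero in $\rr^{2n}\setminus\{0\}$. If there is no such integer, $r=\infty$.

\begin{theorem}\label{th1}
Assume \eqref{sign} and let $s>0$. The estimate \eqref{sub} holds if and only if $r<\infty$ and $s\leq2/r$. If $r=\infty$, the embedding $\D\subset L^2(\rr^n)$ is not even compact. If \eqref{ps} holds, then $r\leq2k_0+1$.
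\end{theorem}

To treat other weights, let $T:L^2(\rr^n)\to L^2(\rr^{2n})$ be the Gaussian wave packet transform of Section~\ref{wp}, so that $\|mTu\|^2=((m^2)^{\mathrm{Wick}}u,u)$. A positive Borel function $m$ on $\rr^{2n}$ is a \emph{temperate weight} if, for some $C,K>0$,
\begin{equation}\label{temp}
m(X)\leq C\langle X-Z\rangle^Km(Z),\qquad X,Z\in\rr^{2n}.
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{sign} and let $m$ be a temperate weight. The estimate
\begin{equation}\label{Q}
\|mTu\|\lesssim\|u\|_\D,\qquad u\in\D,
\end{equation}
holds if and only if
\begin{equation}\label{C}
\|mf\|\lesssim\sum_{j=1}^{2N}\|H_{p_j}f\|+\|Mf\|,\qquad f\in C_0^\infty(\rr^{2n}).
\end{equation}
If moreover $m$ is a finite product of positive powers of positive polynomials, both are equivalent to the pointwise inequality $m\lesssim M$.
\end{theorem}

The function $M$ need not be temperate. It nevertheless determines $\D$ exactly.

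\begin{theorem}\label{th3}
Assume \eqref{sign}.
\begin{itemize}
\item[(i)] A complex polynomial $P$ satisfies $\|P^wu\|\lesssim\|u\|_\D$ on $\D$ if and only if $|P|\lesssim M$.
\item[(ii)] If $\tilde\D$ and $\tilde M$ belong to a second system satisfying \eqref{sign}, then $\D\subset\tilde\D$ if and only if $\tilde M\lesssim M$.
\item[(iii)] If $P$ is real, of degree at most two, and $|P|^s\lesssim M$ with $0<s\leq1$, then $\||P^w|^su\|\lesssim\|u\|_\D$. In particular, for every $k\geq0$,
\begin{equation}\label{aniso}
\|(a_k^w)^{1/(2k+1)}u\|\lesssim\|u\|_\D,\qquad u\in\D.
\end{equation}
\end{itemize}
\end{theorem}

Theorems~\ref{th2} and~\ref{th3} assume neither \eqref{ps} nor $r<\infty$. The estimate \eqref{aniso} extends that of \cite{AB} to systems.

\subsection{Examples}\label{ex}
(a) The example of \cite[Section~1.3]{PS2} consists of the forms
$$x_1^2+\xi_1^2+i(\xi_1^2+x_j\xi_1),\qquad x_1^2+\xi_1^2+i(\xi_1^2+\xi_j\xi_1),\qquad 2\leq j\leq n.$$
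It has $k_0=1$, and its brackets of length at most two vanish where $x_1=\xi_1=0$. Hence $r=3$, and the exponent $2/3$ found there is optimal.

(b) Let $q_1=ib_1$ and $q_2=ib_2$, with $b_1=x_1x_2+\xi_1\xi_2$, $b_2=x_1\xi_2-x_2\xi_1$ and $n=2$. All the $a_k$ vanish, so \eqref{ps} fails. Since $4b_1^2+4b_2^2+\{b_1,b_2\}^2=|X|^4$, the type is $2$ and the optimal exponent is $1$.

(c) In the variables $x=(x_0,\dots,x_4)$, take
\begin{equation}\label{three}
q_1=|\xi|^2+x_1^2+x_2^2,\qquad q_2=i(x_0\xi_3+x_3\xi_2),\qquad q_3=ix_2x_4,
\end{equation}
together with $ix_1x_4$ and $ix_0\xi_4$. We have
\begin{equation}\label{chain}
H_{\im q_3}\xi_2=-x_4,\quad H_{\im q_2}x_2=x_3,\quad H_{\im q_2}x_3=x_0,\quad H_{\im q_2}^2\{x_0\xi_4,x_2x_4\}=x_0^2 .
\end{equation}
Thus $k_0\leq2$. Where $q_1=0$, we have $H^2_{\im q_2}q_1=2x_3^2$ and $H^2_{\im q_3}q_1=2x_4^2$, so $r\leq4$. Give $x_0,\dots,x_4$ the degrees $2,0,0,1,1$, and give the dual variables the opposite degrees. Degrees add under Poisson brackets, and each monomial in the system has degree at most $1$. Therefore $a_0$, $a_1$ and the $p_I$ with $|I|\leq3$ vanish on the $x_0$-axis. So $k_0=2$ and $r=4$. The theorem of \cite{PS2} gives the exponent $2/5$, and the optimal one is $1/2$.

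(d) For the single form $ix_2\xi_1$, the weight $m=\langle x_2\rangle^{1/2}\langle x_1\rangle^{-1}$ satisfies \eqref{C}. To see this where $|x_2|\geq1$, use the embedding $H^1(\rr)\subset L^\infty(\rr)$ along the integral curves of $H_{x_2\xi_1}$. But $M=1$ where $\xi_1=0$. So \eqref{C} cannot be replaced by $m\lesssim M$ for general weights.

\subsection{Comments on the conditions for subellipticity}
Apart from the statements involving the $a_k$, we use \eqref{sign} only through the maximal estimate
\begin{equation}\label{max}
\|u\|+\sum_{j=1}^{2N}\|p_j^wu\|\lesssim\|u\|_\D,
\end{equation}
which comes from the scalar results of \cite{AB}; see Lemma~\ref{lmax}. Our criteria therefore apply to every complex system satisfying \eqref{max}, and their necessity holds for all complex systems. One might hope that the optimal exponent is $2/r$ for every subelliptic system, with no sign condition. This is false, and the exponent need not even be of the form $2/k$ with $k\in\nn$.

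\begin{proposition}\label{counter}
The system formed by \eqref{three} and $q_4=x_1x_4+ix_0\xi_4$ has type $4$. It satisfies \eqref{sub} if and only if $s\leq6/13$.
\end{proposition}

We do not characterize subellipticity for systems violating \eqref{max}. Related phenomena for complex vector fields were discovered by Journ\'e and Tr\'epreau \cite{JT}.

The value $2/r$ is the one suggested by the classical theory. The gain of $1/r$ derivatives is due to Rothschild and Stein \cite{RS} for real vector fields, and to Bolley, Camus and Nourrigat \cite{BCN} for pseudodifferential systems with real principal symbols. For a single operator of principal type, see \cite[Chapter~27]{Ho}. Once \eqref{max} is known, the sufficiency in Theorem~\ref{th1} is the global counterpart of \cite{BCN}. Maximal estimates have been studied through nilpotent groups by Helffer and Nourrigat \cite{HN,No}, and the microlocal form of their conjecture was recently proved by Mohsen \cite{Mo}. We do not use these results. Our main contribution lies in the equivalences of Theorems~\ref{th2} and~\ref{th3}.

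Several tools are borrowed. Weights like $M$ appear in \cite{HN} and in the work of L\'evy-Bruhl and Nourrigat \cite{LN}. The balls used below are those of Nagel, Stein and Wainger \cite{NSW}. Averaging a vector over a small part of a group in order to localize it is a familiar device of the orbit method; see \cite{NV}. The dyadic decomposition rests on the heat kernel bounds of ter Elst and Robinson \cite{ER}.

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

\subsection{Notations and two key propositions}
The constants implicit in $\lesssim$ and $\sim$ never depend on the point $X$, on the scale $t$ or on the functions being estimated.

Let $\mathfrak h$ be a Lie algebra of real polynomials of degree at most two, with a Euclidean norm $|\cdot|$. We call it \emph{admissible}, with constant $C_0$, if
$$|\{p,p'\}|\leq C_0|p||p'|,\qquad\|\nabla^2p\|\leq C_0|p|,\qquad p,p'\in\mathfrak h.$$
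Its simply connected group $G$ acts on $\rr^{2n}$ by the affine symplectic maps $\exp(p)X=e^{-H_p}X$. It acts on $L^2(\rr^n)$ by the unitary representation $\pi(\exp p)=e^{ip^w}$; see \cite[Chapter~4]{Fo}. Fix a left Haar measure $dg$, and put
$$\pi(\Phi)=\int\Phi(g)\pi(g)\,dg,\qquad R_p\Phi(g)=\frac{d}{d\sigma}\Phi(\exp(-\sigma p)g)\Big|_{\sigma=0}.$$
The vector fields $R_p$ commute with right translations, and
\begin{equation}\label{R}
ip^w\pi(\Phi)=\pi(R_p\Phi),\qquad R_p[f(gX)]=(H_pf)(gX).
\end{equation}
Let $B(\eps)=\exp\{|p|<\eps\}$. The Campbell--Hausdorff series converges on a ball whose radius depends only on $C_0$. So there is $\eps_0=\eps_0(n,C_0)>0$ such that the following hold for $\eps\leq100\eps_0$, with constants depending on $\mathfrak h$ only through $n$ and $C_0$.
\begin{itemize}
\item The exponential map is a chart for $B(\eps)$, and $B(\eps)^2\subset B(3\eps)$. On $B(\eps)$, the Haar measure is comparable to a Lebesgue measure $dp$, and the modular function is comparable to $1$.
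\item If $g=\exp p\in B(\eps)$, the linear part of $g$ has norm at most $2$, and $\frac12|\nabla p(X)|\leq|gX-X|\leq2|\nabla p(X)|$.
\item There is $\chi\in C_0^\infty(B(\eps),[0,1])$, equal to $1$ on $B(\eps/2)$, such that $|R_{b_1}\cdots R_{b_k}\chi|\leq C_{k,\eps}$ whenever $|b_i|\leq1$. We call it the cutoff of $B(\eps)$.
\end{itemize}

The main example is $\mathfrak g$ with a rescaled norm. For $0<t\leq1$, let
$$Y_I=t^{|I|}p_I,\qquad Y=(Y_I)_{|I|\leq\nu},\qquad|p|_t=\min\{|c|:p=c\cdot Y\}.$$
By the Jacobi identity, $\{p_I,p_J\}$ is a combination of brackets of length at most $\min(\nu,|I|+|J|)$. Hence $\{Y_I,Y_J\}$ is a combination of the components of $Y$ with bounded coefficients, and $(\mathfrak g,|\cdot|_t)$ is admissible uniformly in $t$. Its balls $B_t(\eps)$ increase with $t$, and $|B_t(\eps)|\sim|B_{t/2}(\eps)|$ because $|p|_{t/2}\leq2^\nu|p|_t$. Note that
\begin{equation}\label{MY}
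M(X)\leq1/t\iff\max_I|Y_I(X)|\leq1,\qquad tM(X)\leq1+|Y(X)|.
\end{equation}
We have $\|\nabla^2p\|\lesssim t|p|_t$ and $Y_I\circ\exp p=e^{-\operatorname{ad}p}Y_I$. After decreasing $\eps_0$, every $g\in B_t(\eps_0)$ therefore satisfies
\begin{equation}\label{slow}
\|g\|\leq1+t/4,\qquad|Y(gX)|\leq2|Y(X)|,\qquad M(X)\leq1/t\Rightarrow M(gX)\leq2/t.
\end{equation}
Finally, we define
$$\|v\|_{t,k}=\sum_{j=0}^k\sum_{I_1,\dots,I_j}\|Y_{I_1}^w\cdots Y_{I_j}^wv\|,\qquad\rho_t(X)=\inf_{Z\in\rr^{2n}}\big(1+|X-Z|+|Y(Z)|^{1/2}\big).$$

The proofs rest on two propositions, which are established in Section~\ref{key}. The coherent states $\varphi_X$ and the transforms $T_\beta$, with $T_0=T$, are defined in Section~\ref{wp}. The first proposition says that a function on which the $Y_I^w$ are bounded is concentrated near the set where $Y$ is bounded.

\begin{proposition}\label{loc}
For all $k\in\nn$ and $\beta\in\nn^n$, we have $\|\rho_t^kT_\beta v\|\leq C_{k,\beta}\|v\|_{t,k}$, for $0<t\leq1$ and $v\in\Sch(\rr^n)$.
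\end{proposition}

The second one constructs such functions. We write $m_X(g)=m(gX)$.

\begin{proposition}\label{coh}
Let $\mathfrak h$ be admissible with constant $C_0$, and let $X$ satisfy $|p(X)|\leq C_0|p|$ for all $p\in\mathfrak h$. Let $m$ be a temperate weight and $0<\eps\leq\eps_0$. Put
$$\Sigma=\{\exp p:|p|<\eps,\ |\nabla p(X)|\leq1\},\qquad\kappa=|\Sigma|,\qquad\mathcal A\Phi(g)=\frac1\kappa\int_\Sigma\Phi(gh)\,dh.$$
Then
\begin{equation}\label{vol}
|\{h\in B(90\eps):|hX-X|\leq\lambda\}|\leq C\lambda^\nu\kappa,\qquad\lambda\geq1.
\end{equation}
Moreover, every $\Phi\in L^2(G)$ supported in $B(10\eps)$ satisfies
\begin{align}
\|\pi(\Phi)\varphi_X\|&\leq C\kappa^{1/2}\|\Phi\|,\label{up}\\
\|m_X\mathcal A\Phi\|&\leq C\kappa^{-1/2}\|mT\pi(\Phi)\varphi_X\|+C\eps^{1/2}\|m_X\Phi\|\quad\text{if }\Phi\geq0.\label{low}
\end{align}
Here $C$ depends only on $n$, $C_0$ and the constants in \eqref{temp}.
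\end{proposition}

\subsection{Proof of Theorem~\ref{th2}}
We show that \eqref{Q} and \eqref{C} are both equivalent to the following condition on the group of $\mathfrak g$: for some $0<\eps\leq\eps_0$,
\begin{equation}\label{O}
\|m_X\Phi\|\lesssim\sum_j\|R_{p_j}\Phi\|+t^{-1}\|\Phi\|\quad\text{if }M(X)\leq1/t,\ \Phi\in C_0^\infty(B_t(\eps)).
\end{equation}
We denote by $\chi_t$ the cutoff of $B_t(\eps)$. Since $|tp_j|_t\leq1$, we have $|R^i_{p_j}\chi_t|\lesssim t^{-i}$.

\medskip\noindent\emph{Step 1: \eqref{Q} implies \eqref{O}.}
Let $M(X)\leq1/t$. By \eqref{MY}, Proposition~\ref{coh} applies to $(\mathfrak g,|\cdot|_t)$. All constants in this step are independent of $\eps$. The set
$$\Sigma'=\{h\in B_t(3\eps):|hX-X|\leq6\}$$
contains $\Sigma^{-1}\Sigma=\Sigma^2$, and $|\Sigma'|\lesssim\kappa$ by \eqref{vol}. Given $\Phi\in C_0^\infty(B_t(\eps))$, let
$$\Psi(g)=\Big(\frac1\kappa\int_{\Sigma'}|\Phi(gh)|^2dh\Big)^{1/2}.$$
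This is a Lipschitz function supported in $B_t(10\eps)$, and $|R_p\Psi|$ is bounded by the same expression with $R_p\Phi$ in place of $\Phi$. Since $m_X(gh)\sim m_X(g)$ for $h\in\Sigma'$ and $g\in B_t(10\eps)$, we get
$$\|\Psi\|\lesssim\|\Phi\|,\qquad\|R_p\Psi\|\lesssim\|R_p\Phi\|,\qquad\|m_X\Psi\|\lesssim\|m_X\Phi\|.$$
For $h\in\Sigma$ we have $g\Sigma\subset gh\Sigma'$, so $\Psi(gh)^2\geq\mathcal A(|\Phi|^2)(g)$. Hence $(\mathcal A\Psi)^2\geq\mathcal A(|\Phi|^2)$, and $\|m_X\mathcal A\Psi\|\gtrsim\|m_X\Phi\|$.

By \eqref{R} and \eqref{up}, the Schwartz function $u=\pi(\Psi)\varphi_X$ satisfies
$$\|u\|_\D\lesssim\kappa^{1/2}\Big(\|\Phi\|+\sum_j\|R_{p_j}\Phi\|\Big).$$
So \eqref{low} and \eqref{Q} give
$$\|m_X\Phi\|\lesssim\|\Phi\|+\sum_j\|R_{p_j}\Phi\|+\eps^{1/2}\|m_X\Phi\|.$$
Fixing $\eps$ small enough yields \eqref{O}.

\medskip\noindent\emph{Step 2: \eqref{C} implies \eqref{O}.}
Let $M(X)\leq1/t$ and $\Phi\in C_0^\infty(B_t(\eps_0))$. Take $\psi\in C_0^\infty(\rr^{2n})$ with $\|\psi\|=1$, and set
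$$f(Z)=\Big(\int|\Phi(g)|^2|\psi(g^{-1}Z)|^2dg\Big)^{1/2}.$$
This function is Lipschitz with compact support, so \eqref{C} applies to it after mollification. Replacing $Z$ by $e^{\sigma H_p}Z$ amounts to replacing $\Phi(g)$ by $\Phi(\exp(-\sigma p)g)$. Hence $\|H_pf\|\leq\|R_p\Phi\|$. If $\psi$ is supported close enough to $X$, then $\|mf\|\gtrsim\|m_X\Phi\|$ by \eqref{temp}, and $\|Mf\|\leq3t^{-1}\|\Phi\|$ by \eqref{slow} and the continuity of $M$. This proves \eqref{O}.

\medskip\noindent\emph{Step 3: \eqref{O} implies a stronger form of \eqref{C}.}
For $\lambda\geq0$, let $\tau_\lambda(X)$ be the largest $t\in(0,1]$ for which there is a point $Z$ with
\begin{equation}\label{tau}
M(Z)\leq1/t,\qquad|X-Z|\leq(2-t)\lambda.
\end{equation}
This function is upper semicontinuous, and $\tau_0=1/M$. We claim that, uniformly in $\lambda$,
\begin{equation}\label{Cl}
\|mf\|\lesssim\langle\lambda\rangle^K\Big(\sum_j\|H_{p_j}f\|+\|f/\tau_\lambda\|\Big)
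\end{equation}
for all Borel functions $f$ such that $g\mapsto f(gX)$ is smooth for every $X$. The case $\lambda=0$ gives \eqref{C}.

Write $\tau=\tau_\lambda$. Since $(1+t/4)(2-t)\leq2-t/2$, it follows from \eqref{slow} that $\tau(gX)\geq t/2$ whenever $t\leq\tau(X)$ and $g\in B_t(\eps_0)$. If $\tau(gX)\geq\tau(X)$, we may also apply this to $g^{-1}$ at the point $gX$. We obtain
\begin{equation}\label{tslow}
\tau(X)/2\leq\tau(gX)\leq2\tau(X),\qquad g\in B_{\tau(X)}(\eps_0).
\end{equation}
Let $B_t$ stand for either $B_t(\eps)$ or $B_t(\eps/2)$. For every Borel function $\phi\geq0$,
\begin{equation}\label{av}
\int_{\rr^{2n}}\frac1{|B_{\tau(X)}|}\int_{B_{\tau(X)}}\phi(gX)\,dg\,dX\sim\int_{\rr^{2n}}\phi(X')\,dX'.
\end{equation}
Indeed, substitute $X'=gX$, which preserves the Lebesgue measure, and put $t=\tau(X')$. By \eqref{tslow}, the set $\{g:g\in B_{\tau(g^{-1}X')}\}$ lies between $B_{t/2}$ and $B_{\min(2t,1)}$, and $\tau(g^{-1}X')\sim t$ on it. This gives \eqref{av}.

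Now fix $X$, let $t=\tau(X)$, and choose $Z$ as in \eqref{tau}. On $B_t(\eps)$ we have $m_X\lesssim\langle\lambda\rangle^Km_Z$. Apply \eqref{O} at the point $Z$ to $\Phi(g)=\chi_t(g)f(gX)$. By \eqref{R} and \eqref{tslow},
$$\int_{B_t(\eps/2)}|mf|^2(gX)\,dg\lesssim\langle\lambda\rangle^{2K}\int_{B_t(\eps)}\Big(\sum_j|H_{p_j}f|^2+|f/\tau|^2\Big)(gX)\,dg.$$
Divide by $|B_t(\eps)|\sim|B_t(\eps/2)|$, integrate in $X$ and use \eqref{av}. This proves \eqref{Cl}.

\medskip\noindent\emph{Step 4: \eqref{Cl} implies \eqref{Q}.}
Fix an integer $L>K+2$. By Lemma~\ref{lLP} and Fatou's lemma, it suffices to prove
$$\|mTu\|\lesssim E,\qquad E^2=\sum_{k\geq0}4^k\|u_k\|^2_{2^{-k},L+2},$$
when $u=\sum u_k$ is a finite sum of Schwartz functions. For $k,l\geq0$ and $t=2^{-k}$, put
$$\theta_{k,l}(X)=\Big(\int\chi_t\,dg\Big)^{-1}\int\chi_t(g)\,\mathbf 1_{\{2^l\leq\rho_t<2^{l+1}\}}(g^{-1}X)\,dg.$$
These functions are smooth along the orbits of $G$, since derivatives fall on $\chi_t$. They satisfy $\sum_l\theta_{k,l}=1$ and $|(tH_{p_j})^i\theta_{k,l}|\lesssim1$ for $i\leq2$. By \eqref{slow}, $\rho_t(gX)\sim\rho_t(X)$ for $g\in B_t(\eps_0)$. So $\rho_t\sim2^l$ wherever $\theta_{k,l}$ or one of these derivatives is non-zero. Proposition~\ref{loc} and \eqref{HT} then give
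$$\|(2^{-k}H_{p_j})^i(\theta_{k,l}Tu_k)\|\lesssim2^{-lL}\|u_k\|_{2^{-k},L+2},\qquad 0\leq i\leq2.$$
If $\theta_{k,l}(X)\neq0$, there is $Z$ with $|X-Z|\leq C2^l$ and $|Y(Z)|\lesssim4^l$. Then $M(Z)\lesssim4^l2^k$ by \eqref{MY}. Hence $1/\tau_\lambda(X)\lesssim4^l2^k$ for $\lambda=C2^l$.

Let $f_l=\sum_k\theta_{k,l}Tu_k$. Apply Lemma~\ref{lsum} with $\theta=2$ to the operators $|iH_{p_j}|$ and to the multiplication by $4^{-l}/\tau_\lambda$. We find
$$\sum_j\|H_{p_j}f_l\|+4^{-l}\|f_l/\tau_\lambda\|\lesssim2^{-lL}E.$$
By \eqref{Cl}, $\|mf_l\|\lesssim2^{l(K+2-L)}E$. Since $Tu=\sum_lf_l$, summing over $l$ proves \eqref{Q}.

\medskip\noindent\emph{Step 5: products of powers of polynomials.}
The inequality $m\lesssim M$ clearly implies \eqref{C}. Conversely, take $t=1/M(X)$ and $\Phi=\chi_t$ in \eqref{O}. The mean of $m_X^2$ over $B_t(\eps/2)$ is then $O(M(X)^2)$. In polar coordinates on $(\mathfrak g,|\cdot|_t)$, Lemma~\ref{lode}(b), applied on each ray, bounds this mean from below by a constant times $m(X)^2$. \qed

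\subsection{Proof of Theorem~\ref{th1}}
By \eqref{shubin} and Theorem~\ref{th2}, the estimate \eqref{sub} is equivalent to $\langle X\rangle^s\lesssim M$. If $r<\infty$, then $r\leq\nu$, and homogeneity gives $M\gtrsim\langle X\rangle^{2/r}$. In all cases there is $X_0\neq0$ at which the brackets of length less than $r$ vanish. Then $M(\lambda X_0)\lesssim\lambda^{2/r}$ for $\lambda\geq1$, and $M(\lambda X_0)=1$ if $r=\infty$. This proves the first assertion.

Suppose that the embedding $\D\subset L^2$ is compact. Choose radii $\lambda_k$ with $\lambda_{k+1}\geq\lambda_k+1$ and $\|\mathbf 1_{\{|X|\geq\lambda_k\}}Tu\|\leq2^{-k}\|u\|_\D$. The weight $m=1+\sum_k\mathbf 1_{\{|X|\geq\lambda_k\}}$ is temperate, tends to infinity and satisfies \eqref{Q}. If $r=\infty$, this contradicts \eqref{O} with $t=1$, $\Phi=\chi_1$, $X=\lambda X_0$ and $\lambda\to\infty$.

For the last assertion, let $P$ be a polynomial and $\alpha\geq0$. Apply Lemma~\ref{lode}(a) to $\sigma\mapsto P(e^{\sigma H_p}X)$, with $p=\eps_0p_j/(2M(X))$, and use \eqref{slow}. We obtain
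\begin{equation}\label{bern}
|P|\lesssim M^\alpha\ \Longrightarrow\ |H_{p_j}P|\lesssim M^{\alpha+1}.
\end{equation}
By \eqref{sign}, each $\re q_j$ is a sum of squares of real linear forms $\ell$, and these satisfy $|\ell|\leq M^{1/2}$. For any linear form, $H_{\im q_l}\ell=2\,\ell\circ\im F_l$. So $k$ applications of \eqref{bern} give
\begin{equation}\label{ak}
a_k\lesssim M^{2k+1}.
\end{equation}
Under \eqref{ps}, it follows that $\langle X\rangle^{2/(2k_0+1)}\lesssim M$, that is, $r\leq2k_0+1$. \qed

\section{Proof of Theorem~\ref{th3}}

\subsection{Sufficiency}
We first prove (iii). For real polynomials $Q$ of degree at most two, put
$$\mathcal N(Q)=\sup_X|Q(X)|(1+|Y(X)|)^{-1/s}.$$
By \eqref{MY}, $\mathcal N(t^{1/s}P)\lesssim1$. Since $|Y\circ e^{\sigma H_{Y_I}}|\lesssim|Y|$ for $0\leq\sigma\leq1$, Lemma~\ref{lode}(a) gives
\begin{equation}\label{Nb}
\mathcal N(H_{Y_I}Q)\lesssim\mathcal N(Q).
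\end{equation}
Fix an integer $L\geq2/s+3$. We claim that
\begin{equation}\label{Qv}
\|Q^wv\|\lesssim\mathcal N(Q)\|v\|_{t,L},\qquad v\in\Sch(\rr^n).
\end{equation}

Assume $\mathcal N(Q)=1$. Then $Q$ is bounded on the unit ball, so $\|\nabla^2Q\|\lesssim1$. Fix $X$, let $\rho=\rho_t(X)$, and choose $Z$ with $|X-Z|\leq\rho$ and $|Y(Z)|\leq\rho^2$. If $|V|^2+|dY(Z)V|^2\leq1$, then $|Y(Z\pm V)|\lesssim\rho^2$, and so
$$|dQ(Z)V|=\tfrac12|Q(Z+V)-Q(Z-V)|\lesssim\rho^{2/s}.$$
By duality, $\nabla Q(Z)=\nabla(c\cdot Y)(Z)+e$ for some vectors $c$ and $e$ with $|c|+|e|\lesssim\rho^{2/s}$. At $Z$, the polynomial $Q-c\cdot Y$ has value $O(\rho^{2/s+2})$, and its gradient and Hessian are $O(\rho^{2/s})$. Its Taylor coefficients at $X$ are therefore $O(\rho^{2/s+2})$. By \eqref{herm},
$$|TQ^wv(X)|\lesssim\rho_t(X)^{2/s+2}\Big(\sum_I|TY_I^wv(X)|+\sum_{|\beta|\leq2}|T_\beta v(X)|\Big).$$
Proposition~\ref{loc} now gives \eqref{Qv}.

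Let $Q=t^{1/s}P$. Commuting the $Y_I^w$ through $Q^w$ and using \eqref{Nb} and \eqref{Qv}, we get $\|Q^wv\|_{t,L}\lesssim\|v\|_{t,2L}$. So the operator $A=|P^w|^s$ satisfies
$$\|(tA)^{2/s}v\|=\|(Q^w)^2v\|\lesssim\|v\|_{t,2L}.$$
Lemma~\ref{lsum} with $\theta=2/s$, Lemma~\ref{lLP} and the closedness of $A$ give $\|Au\|\lesssim\|u\|_\D$. The estimate \eqref{aniso} follows from \eqref{ak}.

If a complex polynomial satisfies $|P|\lesssim M$, its degree is at most two. We may then apply (iii) with $s=1$ to $\re P$ and $\im P$. This proves the sufficiency in (i). It also proves the sufficiency in (ii), because $|\tilde q_j|\lesssim\tilde M$.

\subsection{Necessity}
Let $P$ range over a finite set of polynomials satisfying $\|P^wu\|\lesssim\|u\|_\D$. The function $(P^w\varphi_X,\varphi_X)$ is a polynomial with the same leading part as $P$, and it is $O(\langle X\rangle^2)$. So $\deg P\leq2$. Adjoin all the $\re P$ and $\im P$ to the list $p_1,\dots,p_{2N}$. Let $M'$ and $Y'=(Y'_J)_{|J|\leq\nu}$ be defined from this longer list as $M$ and $Y$ were. As before, the $Y'_J$ have bounded Hessians, and their brackets are bounded combinations of the components of $Y'$. We shall prove
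\begin{equation}\label{MM}
M'\lesssim M.
\end{equation}
This gives the necessity in (i), and also in (ii) by the closed graph theorem.

We first estimate the operators $(Y'_J)^w$. For complex polynomials $Q$ of degree at most two, now put
$$\mathcal N(Q)=\sup\{|(Q^wv,z)|:v,z\in\Sch(\rr^n),\ \|v\|_{t,1}\leq1,\ \|z\|\leq1\}.$$
By hypothesis, $\mathcal N(tP)\lesssim1$. By \eqref{egorov}, the operators $e^{i\sigma Y_I^w}$, $|\sigma|\leq1$, are uniformly bounded for $\|\cdot\|_{t,1}$. Hence $\mathcal N(Q\circ e^{\sigma H_{Y_I}})\lesssim\mathcal N(Q)$, and Lemma~\ref{lode}(a) shows that \eqref{Nb} holds for this $\mathcal N$ too. Consequently
$$\|Q^wv\|\leq C_j\|v\|_{t,1}\qquad\text{for }Q=H_{Y_{I_1}}\cdots H_{Y_{I_j}}(tP).$$
Let $\Delta$ be the Friedrichs extension of $1+\sum_I(Y_I^w)^2$ from $\Sch(\rr^n)$. By duality, $\|\Delta^{-1/2}\overline Q^wv\|\lesssim\|v\|$ for each of these $Q$. Commuting $\Delta$ through $\overline Q^w$, we deduce
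$$\|\overline Q^wv\|\leq\|\Delta^{-1/2}\Delta\overline Q^wv\|\lesssim\|v\|_{t,2}.$$
It follows that $t(\re P)^w$ and $t(\im P)^w$ are uniformly bounded from $\|\cdot\|_{t,k+2}$ to $\|\cdot\|_{t,k}$, for each $k$. So are the $tp_j^w$. Expanding the commutators gives
\begin{equation}\label{Yp}
\|(Y'_J)^wv\|\lesssim\|v\|_{t,2\nu}.
\end{equation}

Now fix $X$, and let $t=1/M(X)$ and $\lambda=|Y'(X)|$. Let $\Lambda\geq1$ be a constant to be chosen, and suppose that $\lambda\geq\Lambda^2$. Let $\mathfrak h$ be the span of
$$1,\qquad\Lambda^{-1}Y_I,\qquad\Lambda\lambda^{-1}\big(Y'_J-Y'_J(X)\big),$$
the norm of an element being the least Euclidean norm of its coefficients. These generators have bounded Hessians and are bounded at $X$. Each $\lambda^{-1}Y'_J$ has norm at most $2$. The non-zero brackets of generators are
$$\Lambda^{-2}\{Y_I,Y_{I'}\},\qquad\pm\lambda^{-1}\{Y_I,Y'_J\},\qquad\Lambda^2\lambda^{-2}\{Y'_J,Y'_{J'}\},$$
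so they have bounded norms. Thus Proposition~\ref{coh} applies to $\mathfrak h$, with $C_0$ independent of $X$ and $\Lambda$.

Let $\Phi$ be the cutoff of $B(6\eps)$. Then $\mathcal A\Phi=1$ on $B(\eps)$, so $\|\mathcal A\Phi\|\gtrsim\|\Phi\|$ uniformly in $\eps$. For a small fixed $\eps$, \eqref{low} with $m=1$ gives $\|\pi(\Phi)\varphi_X\|\gtrsim\kappa^{1/2}\|\Phi\|$. Let $v$ be the unit vector $\pi(\Phi)\varphi_X/\|\pi(\Phi)\varphi_X\|$. By \eqref{R} and \eqref{up},
$$\|b_1^w\cdots b_k^wv\|\leq C_k\qquad\text{for }b_i\in\mathfrak h,\ |b_i|\leq1.$$
In particular $\|v\|_{t,2\nu}\lesssim\Lambda^{2\nu}$ and $\|(Y'_J)^wv-Y'_J(X)v\|\lesssim\lambda/\Lambda$. With \eqref{Yp}, this gives
$$\lambda\leq C\Lambda^{2\nu}+C\lambda/\Lambda,$$
where $C\geq1$ is independent of $X$ and $\Lambda$. Taking $\Lambda=2C$, we conclude that $\lambda$ is bounded independently of $X$. Since $tM'(X)\leq1+\lambda$, this proves \eqref{MM}. \qed

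\section{Proof of Propositions~\ref{loc} and~\ref{coh}}\label{key}

\subsection{Proof of Proposition~\ref{loc}}
Since the $T_\beta$ are isometries, it suffices to show that
\begin{equation}\label{ptw}
\rho_t(X)^k|T_\beta v(X)|\lesssim\sum_{|\beta'|\leq|\beta|+4k}\Big(|T_{\beta'}v(X)|+\sum_{I_1,\dots,I_k}|T_{\beta'}Y_{I_1}^w\cdots Y_{I_k}^wv(X)|\Big).
\end{equation}
We may assume that $k\geq1$ and $\rho=\rho_t(X)\geq4$. By the definition of $\rho_t$, we have $|Y(X+V)|\geq\rho^2/4$ for $|V|\leq\rho/4$. The Hessian of $Y$ is bounded. So for a small fixed $c>0$, the convex set
$$\{Y(X)+dY(X)V:|V|\leq c\rho\}$$
lies at distance at least $\rho^2/8$ from the origin. Separate it from the origin by a hyperplane. We find a unit vector $\omega$ such that $p=\omega\cdot Y$ satisfies
$$p(X)-c\rho|\nabla p(X)|\geq\rho^2/8.$$
Hence all the Taylor coefficients at $X$ of the polynomial $1-p/p(X)$ are $O(1/\rho)$.

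Let $A=p^w/p(X)$. Choose polynomials $U_1,U_2$ of degree less than $k$ with $z^kU_1(z)+(1-z)^kU_2(z)=1$. Then
$$(v,W_Xh_\beta)=\big(A^kv,U_1(A)W_Xh_\beta\big)+\big(v,(1-A)^kU_2(A)W_Xh_\beta\big).$$
By \eqref{herm}, the vectors $U_1(A)W_Xh_\beta$ and $\rho^k(1-A)^kU_2(A)W_Xh_\beta$ are combinations of the $W_Xh_{\beta'}$, $|\beta'|\leq|\beta|+4k$, with bounded coefficients. The operator $A^k$ is a combination of the $Y^w_{I_1}\cdots Y^w_{I_k}$ with coefficients $O(\rho^{-2k})$. This proves \eqref{ptw}. \qed

\subsection{Proof of Proposition~\ref{coh}}
In exponential coordinates, the set in \eqref{vol} is contained in the dilate of $\Sigma$ by the factor $90\lambda$. Since $\dim\mathfrak h\leq\nu$, this proves \eqref{vol}.

Let $B=B(30\eps)$ and $Z\in\rr^{2n}$. If $g_0$ and $g$ both lie in $\{g\in B:|gX-Z|\leq\lambda\}$, then $g_0^{-1}g\in B(90\eps)$ and $|g_0^{-1}gX-X|\leq4\lambda$. So this set also has measure $O(\lambda^\nu\kappa)$. For $L>\nu$, we deduce
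\begin{equation}\label{int}
\int_{B(90\eps)}\langle hX-X\rangle^{-L}dh+\sup_Z\int_B\langle gX-Z\rangle^{-L}dg\lesssim\kappa.
\end{equation}

Let $g=\exp p\in B(90\eps)$, and let $p^{(2)}$ be the quadratic part of $p$. Up to a phase, $\pi(g)\varphi_X$ equals $W_{gX}e^{i(p^{(2)})^w}h_0$, and $e^{i(p^{(2)})^w}h_0$ stays in a bounded subset of $\Sch(\rr^n)$. Hence
\begin{equation}\label{dec}
|T\pi(g)\varphi_X(Z)|\leq C_L\langle Z-gX\rangle^{-L}\qquad\text{for all }L.
\end{equation}
Write $(u,\pi(g)\varphi_X)=(Tu,T\pi(g)\varphi_X)$. Schur's lemma, with \eqref{temp}, \eqref{int} and \eqref{dec}, gives
\begin{equation}\label{bessel}
\int_Bm_X(g)^2|(u,\pi(g)\varphi_X)|^2dg\lesssim\kappa\|mTu\|^2.
\end{equation}
The case $m=1$ implies \eqref{up} by duality.

For $h=\exp p\in B(90\eps)$, let $\ell$ be the linear form $dp(X)$, and put
\begin{align*}
\gamma(h)&=(\pi(h)\varphi_X,\varphi_X)=e^{ip(X)}\big(e^{i(\ell+p^{(2)})^w}h_0,h_0\big),\\
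\gamma_0(h)&=\big(e^{i\ell^w}h_0,h_0\big)=e^{-|\nabla p(X)|^2/4}.
\end{align*}
We have $|p(X)|\lesssim\eps$. Duhamel's formula therefore gives
$$|\gamma(h)-\gamma_0(h)|\lesssim\eps+\int_0^1\|(p^{(2)})^we^{i\sigma\ell^w}h_0\|\,d\sigma\lesssim\eps\langle hX-X\rangle^2.$$
Both $\gamma$ and $\gamma_0$ decay faster than any power of $\langle hX-X\rangle$, by \eqref{dec}. Taking a geometric mean of the two bounds, we get
$$|\gamma(h)-\gamma_0(h)|\leq C_L\eps^{1/2}\langle hX-X\rangle^{-L}.$$

Let $\Phi\geq0$ and $u=\pi(\Phi)\varphi_X$. The function $\mathcal A\Phi$ vanishes outside $B$. For $g\in B$, we have $(u,\pi(g)\varphi_X)=\int_{B(90\eps)}\Phi(gh)\gamma(h)\,dh$. Since $\gamma_0\geq0$, and $\gamma_0\geq e^{-1/4}$ on $\Sigma$,
$$e^{-1/4}\kappa\,\mathcal A\Phi(g)\leq|(u,\pi(g)\varphi_X)|+C_L\eps^{1/2}\int_{B(90\eps)}\Phi(gh)\langle hX-X\rangle^{-L}dh.$$
Multiply by $m_X(g)$ and take norms in $L^2(B)$. For the first term, use \eqref{bessel}. For the second, use $m_X(g)\lesssim\langle hX-X\rangle^Km_X(gh)$, Minkowski's inequality and \eqref{int}, with $L>K+\nu$. This proves \eqref{low}. \qed

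\section{Proof of Proposition~\ref{counter}}

The brackets are those of Example (c) in Section~\ref{ex}, so $r=4$. We have
$$q_2^w=x_0\partial_{x_3}+x_3\partial_{x_2},\qquad q_4^w=x_0\partial_{x_4}+x_1x_4.$$

\emph{Necessity.} Take $0\neq\phi\in C_0^\infty((1,2)^4)$, and let
$$U(x)=\phi(x_0,x_1,x_2,x_3)\,e^{-x_1x_4^2/(2x_0)}.$$
This is a Schwartz function. For $\mu\geq1$, put
$$u(x)=U(\mu^{-13/6}x_0,\ \mu^{-1/2}x_1,\ \mu^{-1/6}x_2,\ \mu^{-7/6}x_3,\ \mu^{-5/6}x_4).$$
This scaling preserves $x_1x_4^2/x_0$, so $q_4^wu=0$. Inspection of each monomial shows that $\|q_j^wu\|\lesssim\mu\|u\|$ for $j\leq3$. On the other hand, $\|\langle x_0\rangle^su\|\geq\mu^{13s/6}\|u\|$. By \eqref{shubin}, the estimate \eqref{sub} forces $s\leq6/13$.

\emph{Sufficiency.} By density, we may take $u\in\Sch(\rr^5)$. Let $X'$ denote all the phase space variables except $x_0$. The subsystem \eqref{three} satisfies \eqref{sign}. By \eqref{chain} and \eqref{bern}, its function $M$ dominates $\langle X'\rangle^{2/3}$, as well as $x_1^2$. So Theorems~\ref{th2} and~\ref{th3} give
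$$\|\langle X'\rangle^{2/3}Tu\|+\|x_1^2u\|\lesssim\|u\|_\D.$$
It remains to estimate $\||x_0|^{6/13}u\|$. Fix $x_0$ with $|x_0|=\mu^{13/6}\geq1$. It is enough to prove, with norms taken in the other four variables, that
\begin{equation}\label{fib}
\mu\|u\|\lesssim\|x_1^2u\|+\|x_2x_4u\|+\|q_2^wu\|+\|q_4^wu\|.
\end{equation}
For $0<\delta<1$, let
$$E_1=\{|x_1|\leq\mu^{1/2},\ |x_4|\leq\delta\mu^{5/6}\},\qquad E_2=\{|x_2|\leq\delta\mu^{1/6}\}.$$
Outside $E_1\cup E_2$, we have $x_1^2+|x_2x_4|\geq\delta^2\mu$. On these two sets we use the inequality
$$\|f\|_{L^2(E)}\leq(|E|/|J|)^{1/2}\big(\|f\|_{L^2(J)}+|J|\,\|f'\|_{L^2(J)}\big),$$
valid for any measurable subset $E$ of an interval $J$.

First apply it to $e^{x_1x_4^2/(2x_0)}u$ on the interval $|x_4|\leq\mu^{5/6}$. The exponent is bounded there when $|x_1|\leq\mu^{1/2}$, so
$$\|u\|_{L^2(E_1)}\lesssim\delta^{1/2}\big(\|u\|+\mu^{-4/3}\|q_4^wu\|\big).$$
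Next use the coordinates $\sigma=x_3/x_0$ and $y=x_2-x_3^2/(2x_0)$. Their Jacobian is constant, $q_2^w=\partial_\sigma$, and $x_2=y+x_0\sigma^2/2$. For fixed $y$, the set of $\sigma$ corresponding to $E_2$ has measure $O(\delta^{1/2}/\mu)$. Cutting the $\sigma$-axis into intervals of length $1/\mu$, we get
$$\|u\|_{L^2(E_2)}\lesssim\delta^{1/4}\big(\|u\|+\mu^{-1}\|q_2^wu\|\big).$$
Fixing $\delta$ small enough proves \eqref{fib}. \qed

\section{Appendix}

\subsection{Wave packets and Weyl calculus}\label{wp}
We refer to \cite{Fo} for the facts recalled here. If $p$ is a real polynomial of degree at most two, then $p^w$ is essentially selfadjoint on $\Sch(\rr^n)$, and
\begin{equation}\label{egorov}
i[p^w,b^w]=\{p,b\}^w,\qquad e^{i\sigma p^w}b^we^{-i\sigma p^w}=(b\circ e^{\sigma H_p})^w.
\end{equation}
For $X=(x,\xi)$, let $W_X=e^{i(\xi\cdot y-x\cdot D_y)}$, acting on $L^2(\rr^n_y)$. Let $h_\beta$, $\beta\in\nn^n$, be the normalized Hermite functions, with $h_0(y)=\pi^{-n/4}e^{-|y|^2/2}$. We put
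$$\varphi_X=W_Xh_0,\qquad T_\beta u(X)=(2\pi)^{-n/2}(u,W_Xh_\beta),\qquad T=T_0.$$
Each $T_\beta$ is an isometry from $L^2(\rr^n)$ into $L^2(\rr^{2n})$. Since $W_X^*b^wW_X=b(X+\cdot)^w$, every polynomial $b$ of degree at most two satisfies
\begin{equation}\label{herm}
b^wW_Xh_\beta=\sum_{|\beta'|\leq|\beta|+2}c_{\beta'}W_Xh_{\beta'},\qquad|c_{\beta'}|\leq C_\beta\max_{|\alpha|\leq2}|\partial^\alpha b(X)|.
\end{equation}
For a real quadratic form $p$, we have $W_{e^{\sigma H_p}X}=e^{-i\sigma p^w}W_Xe^{i\sigma p^w}$. Hence
\begin{equation}\label{HT}
H_p\big[(v,W_Xh_\beta)\big]=(ip^wv,W_Xh_\beta)+(v,W_X\,ip^wh_\beta).
\end{equation}
For $s>0$, we also have
\begin{equation}\label{shubin}
\|\langle X\rangle^sTu\|\sim\|(\langle X\rangle^s)^wu\|+\|u\|,\qquad\|\langle x_j\rangle^sTu\|\sim\|\langle x_j\rangle^su\|.
\end{equation}
The first relation is the usual description of the Shubin--Sobolev spaces; see \cite{BCG}. The second follows from Plancherel's formula in $\xi$.

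Finally, let $\psi\in C_0^\infty(\rr^{2n})$ equal $1$ near $0$. The operators $\psi(\delta X)^w$ map $L^2$ into $\Sch$, and they tend strongly to the identity as $\delta\to0$. Their iterated commutators with quadratic operators have the same form, with a function vanishing near $0$ in place of $\psi$, and so tend strongly to $0$. Therefore $\Sch(\rr^n)$ is dense in $\D$, with or without \eqref{sign}. For the same reason, every $v$ with $\|v\|_{t,k}<\infty$ is a limit of Schwartz functions in this norm.

\subsection{Some technical lemmas}

\begin{lemma}\label{lode}
Fix $d\in\nn^*$ and $C_1>0$. Let $\mathcal E$ be the set of all solutions of equations $f^{(d)}=\sum_{i<d}c_if^{(i)}$ with constant coefficients $|c_i|\leq C_1$. Let $s_1,\dots,s_k>0$. Then, uniformly for $f,f_1,\dots,f_k\in\mathcal E$,
$$\mathrm{(a)}\quad|f'(0)|\lesssim\sup_{[0,1]}|f|,\qquad\qquad\mathrm{(b)}\quad\prod_i|f_i(0)|^{s_i}\lesssim\int_{1/2}^1\prod_i|f_i(\sigma)|^{s_i}d\sigma.$$
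This applies to any linear functional of $P\circ e^{\sigma H_p}$, when $P$ is a polynomial of bounded degree and $p$ is a quadratic form with bounded coefficients.
\end{lemma}

\begin{proof}
By homogeneity, we may assume that the Cauchy data at $0$ have norm $1$. These solutions form a compact subset of $C^1([0,1])$. Each is analytic and not identically zero. So the right-hand sides are positive and continuous on a compact set. The last assertion follows from the Cayley--Hamilton theorem for $H_p$, acting on polynomials of bounded degree.
\end{proof}

\begin{lemma}\label{lsum}
Let $A\geq0$ be selfadjoint, $\theta>1$ and $v=\sum_{k\geq0}v_k$. Then
$$\|Av\|^2\leq C_\theta\sum_k4^k\big(\|v_k\|^2+\|(2^{-k}A)^\theta v_k\|^2\big).$$
\end{lemma}

\begin{proof}
Let $e_k^2$ be the $k$-th term of the sum. Let $\Pi_0=\mathbf 1_{[0,1)}(A)$, and $\Pi_l=\mathbf 1_{[2^{l-1},2^l)}(A)$ for $l\geq1$. Then $2^l\|\Pi_lv_k\|\lesssim\min(2^{l-k},2^{(\theta-1)(k-l)})e_k$. Apply Young's inequality in $\ell^2$.
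\end{proof}

\begin{lemma}[Alphonse--Bernier]\label{lmax}
If $\re q\geq0$, then $\|(\re q)^wu\|\lesssim\|q^wu\|+\|u\|$ on $\Sch(\rr^n)$. In particular, \eqref{sign} implies \eqref{max}.
\end{lemma}

\begin{proof}
This is one of the subelliptic estimates of \cite{AB}. We indicate how it follows from their smoothing theorem \cite[Section~2.3]{AB} for the contraction semigroup $S_t=e^{-tq^w}$. That theorem gives $\|\ell_1^w\cdots\ell_k^wS_t\|\leq C_kt^{-k/2}$ for $0<t\leq1$, when the real linear forms $\ell_i$ vanish on the kernel of $\re F$. So $A=(\re q)^w$ satisfies $\|A^2S_t\|\lesssim t^{-2}$. With $t_k=2^{-k}$, apply Lemma~\ref{lsum} to the telescoping sum
$$u=(2S_1-S_2)u+\sum_{k\geq1}S_{t_k}(2+S_{t_k})(1-S_{t_k})^2u.$$
We get $\|Au\|^2\lesssim\|u\|^2+\sum_k4^k\|(1-S_{t_k})^2u\|^2$. Now
$$(1-S_t)^2u=\int_0^t(S_\sigma-S_{\sigma+t})q^wu\,d\sigma.$$
By the Sz.-Nagy dilation theorem and the spectral theorem, the last sum is at most
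$$\sup_{\lambda\neq0}\sum_k(t_k\lambda)^{-2}|1-e^{it_k\lambda}|^4\,\|q^wu\|^2\lesssim\|q^wu\|^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lLP}
Assume \eqref{max} and let $L\in\nn$. Every $u\in\D$ is a limit in $L^2$ of finite sums $\sum_{k\geq0}u_k$ of Schwartz functions such that
$$\sum_k4^k\|u_k\|_{2^{-k},L}^2\leq C_L\|u\|_\D^2.$$
\end{lemma}

\begin{proof}
We may assume $u\in\Sch(\rr^n)$. Let $\mathcal L$ be the closure of $\sum_j(p_j^w)^2$ on the smooth vectors of $\pi$. We use the following consequence of the Gaussian bounds for subelliptic heat kernels \cite{ER}. It holds for any unitary representation of a connected Lie group and any finite set of generators of its Lie algebra. The operator $\mathcal L$ is selfadjoint, $e^{-t^2\mathcal L}$ maps into the smooth vectors, and
$$\|p^w_{i_1}\cdots p^w_{i_j}e^{-t^2\mathcal L}\|\leq C_jt^{-j},\qquad0<t\leq1.$$
Expanding the commutators, we get $\|e^{-t^2\mathcal L}v\|_{t,L}\lesssim\|v\|$. Put $u_k=\mathbf 1_{[4^k,4^{k+1})}(1+\mathcal L)u$. Then $\|u_k\|_{2^{-k},L}\lesssim\|e^{4^{-k}\mathcal L}u_k\|\lesssim\|u_k\|$, and by \eqref{max},
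$$\sum_k4^k\|u_k\|^2\leq((1+\mathcal L)u,u)\lesssim\|u\|^2_\D.$$
It remains to truncate the sum and to approximate each $u_k$ as in Section~\ref{wp}.
\end{proof}

\end{document}
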